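\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{url}
\usepackage{microtype}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sententially Equivalent Theories}
\author{Claude}
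\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Two theories are \emph{sententially equivalent} if they interpret each other in such a way that both round trips preserve every sentence. We classify the recursively enumerable extensions of $\PA$ and $\ZF$ up to this relation. Two extensions of $\ZF$ are sententially equivalent if and only if they prove the same Boolean combinations of $\Sigma^0_1$-sentences. Thus $\ZF$, $\ZFC$, $\ZF+V=L$, $\ZFC+\neg\CH$, and $\ZF+\neg\AC$ are all sententially equivalent, and they are also sententially equivalent to an extension of $\PA$. For extensions of $\PA$, the criterion involves $\omega$-inconsistency as well, and it shows that Visser's tightness theorem fails for sentential equivalence. We also answer a question of Schweber: a model of $\PA$ defines, without parameters, a proper elementarily equivalent end extension of itself exactly when it is not a model of True Arithmetic. True Arithmetic turns out to be the only consistent rigid extension of $\PA$ in its own language.
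\end{abstract}

\section{Introduction}

A standard way of saying that two theories are the same is to ask for interpretations in both directions which undo each other. If the round trips return each model up to definable isomorphism, the theories are \emph{bi-interpretable}. For the main foundational theories, this relation is completely understood. \citet{Visser2006} proved that $\PA$ is \emph{tight}, that is, bi-interpretable extensions of $\PA$ in its own language are equal, and that no consistent such extension is bi-interpretable with an extension of $\ZF$. \citet{Enayat2016} proved that $\ZF$ is tight. Much subsequent work asks what happens to these theorems when the axioms are weakened \citep{FreireHamkins2021,EnayatLelyk2024,GKL2025,GlazerMeadows2026}.

\medskip\noindent
One can instead keep the axioms and weaken the notion of sameness. If the round trips return each model up to elementary equivalence, the theories are \emph{sententially equivalent}, or \emph{sententially congruent}. This is isomorphism in the category $\mathsf{INT}_3$; see \citet{Visser2006,Visser2026} and \citet{FriedmanVisser2025}. The notion is known to make fine distinctions: it separates $\PA$ from $\ZF_{\mathrm{fin}}$ \citep{ESV2011} and Robinson Arithmetic from all sequential theories \citep{Visser2017}. The problem we address is to determine which extensions of $\PA$ and $\ZF$ it identifies. As far as we know, it was not known whether it identifies any two distinct extensions of $\PA$, whether it identifies $\ZF$ with $\ZFC$, or whether it can identify an arithmetical theory with a set theory.\footnote{Isolated examples in set theory come from homogeneous forcing, and we claim no novelty for these. For instance, the definable Boolean ultrapowers used in \citet{FreireHamkins2021} show that $\ZF+V=L$ is sententially equivalent to $\ZF$ plus ``$V$ is an extension of $L$ by a Cohen real''.}

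\medskip\noindent
Our starting point is a contrast drawn by \citet{EnglerZayton2026} in their study of \emph{rigid} theories, those whose self-interpretations are all definably isomorphic to the identity. Using a construction which they credit to Enayat and which builds on \citet{KanoveiShelah2004}, they take the limit of a definable system of ultrapowers and obtain a self-interpretation of $\ZFC$ that preserves every sentence but adds new natural numbers. They also show, from a theorem of \citet{Feferman1958} and \citet{Scott1960}, that True Arithmetic has no such self-interpretation. A self-interpretation of this kind is exactly what the round trip of a non-trivial sentential equivalence in arithmetic must be. So the first obstacle is a question asked by \citet{Schweber2020}: can any model of $\PA$ define, without parameters, a proper end extension of itself with the same theory?

\medskip\noindent
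We develop a limit construction that works in arithmetic as well as in set theory, and in which the theory of the limit can be prescribed. It answers Schweber's question for every model (Theorem~\ref{end_extensions}) and shows that True Arithmetic is the only consistent rigid extension of $\PA$ (Theorem~\ref{only_TA}). Our main result is a complete solution of the classification problem for recursively enumerable (r.e.) theories. For two set theories, the provable Boolean combinations of $\Sigma^0_1$-sentences are a complete invariant (Theorem~\ref{class_ZF}). When an arithmetical theory is involved, the Feferman--Scott argument supplies one further obstruction, and there are no others (Theorems~\ref{class_PA} and~\ref{class_mixed}). We also characterize interpretability in every completion of $\PA$ or $\ZF$ other than True Arithmetic (Theorem~\ref{complete}).

\medskip\noindent
Two older methods enter the proofs. We match the sentences of two theories by a level-by-level version of the back-and-forth argument of \citet{PourElKripke1967}. We then realize the matching by interpretations, using limits of types instead of ultrapowers. The way these types are amalgamated descends from Harrington's construction of an arithmetical model of $\PA$ with a non-arithmetical theory, and from the work of Solovay and Knight on degrees of models; see \citet{AshKnight2000}. In arithmetic, we organize the limit by the true stages of \citet{Montalban2014}. These methods have to be carried out here inside an arbitrary model, where the types contain non-standard formulae about which the prescribed theory says nothing.

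\section{Sententially Equivalent Theories}

An \emph{arithmetical theory} is a deductively closed extension of $\PA$ in the language $\{0,S,+,\times,<\}$, and a \emph{set theory} is a deductively closed extension of $\ZF$ in the language $\{\in\}$. From now on, \emph{theory} means one of these, and \emph{model} means a model of $\PA$ or $\ZF$. We call $\PA$ and $\ZF$ the \emph{base theories} of their languages. Completions are understood to be consistent, and $\NN$ is the standard model of arithmetic. An arithmetical theory is \emph{$\omega$-inconsistent} if, for some formula $\kappa(x)$, it proves $\exists x\,\kappa(x)$ and refutes $\kappa(\underline n)$ for every numeral $\underline n$. This includes the inconsistent theory.

\medskip\noindent
We write $f:V\to U$ for an interpretation of $V$ in $U$, and $\M_f$ for the structure defined in $\M$ by a translation $f$. Translations have no parameters unless we say so. By pairing, and by least representatives or Scott's trick, we may assume that they are one-dimensional and preserve identity.

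\begin{definition}[Sentential Equivalence]
Theories $U$ and $V$ are sententially equivalent if there are interpretations $f:V\to U$ and $g:U\to V$ such that $(\M_f)_g\equiv\M$ for all $\M\vDash U$ and $(\KK_g)_f\equiv\KK$ for all $\KK\vDash V$.
\end{definition}

\noindent
In either language, let $B_0$ consist of the bounded formulae, including $\top$, and let $B_{n+1}$ consist of the Boolean combinations of formulae $\exists\bar y\,\varphi$ with $\varphi\in B_n$ and $\bar y$ possibly empty. We read $\forall$ as $\neg\exists\neg$, so every formula lies in some $B_n$. Over the base theory, $B_n$ amounts to the Boolean combinations of $\Sigma_n$-formulae. We use the same notation when constants are added. For $m\geq1$, let $A_m$ be the set of \emph{arithmetical} $B_m$-sentences. In set theory, we identify an arithmetical sentence with a canonical $\Sigma_1$-sentence saying that it holds in $\omega$. Thus $A_m\subseteq B_m$ in both languages, and $A_1$ consists of the Boolean combinations of $\Sigma^0_1$-sentences.

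\medskip\noindent
Let $\Tr_n$ be the usual truth predicate for $B_n$-sentences. It is $\Delta_{n+1}$ over the base theory and can be found effectively from $n$. With $\Con$ expressing consistency in pure logic, put
\[
\Diamond_n\psi\;:=\;\text{``$\Con(\gamma\land\psi)$ holds for every $B_n$-sentence $\gamma$ with $\Tr_n(\gamma)$''}.
\]
This is $\Pi_{n+1}$, and we write it as a $B_{n+1}$-sentence.

\begin{fact}[Partial Truth and Reflection]\label{truth}
For every $n$ and every sentence $\psi$:
\begin{enumerate}
\item[(i)] The base theory proves $\gamma\leftrightarrow\Tr_n(\gn\gamma)$ for each $B_n$-sentence $\gamma$.
\item[(ii)] The base theory proves $\psi\to\Diamond_n\psi$, and hence $\psi\to\Con(\psi)$.
\item[(iii)] There is a theorem $\tau$ of the base theory such that $\PA$ proves: for every $B_n$-sentence $\gamma$, if $\gamma\land\tau\land\Diamond_n\psi$ is consistent, then so is $\gamma\land\psi$.
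\end{enumerate}
\end{fact}

\noindent
For (i) and (ii), see \citet{HajekPudlak1993}, \citet{Levy1965}, and \citet{KreiselLevy1968}. For (iii), recall that the proof of (i) uses a fixed finite set of axioms and can be formalized in $\PA$. Together with provable $\Sigma^0_1$-completeness, it converts a refutation of $\gamma\land\psi$ into a proof of $\gamma\to\neg\Diamond_n\psi$ from a fixed finite set of axioms.

\begin{fact}[The Numeral Map]\label{numeral}
Let $\M$ and $\M_f$ be models, where $f$ may have parameters. There is a unique $\M$-definable map $j$ from the natural numbers of $\M$ to those of $\M_f$ which preserves zero and successor. It is an isomorphism onto an initial segment. In particular, every $\Sigma^0_1$-sentence true in $\M$ is true in $\M_f$.
\end{fact}

\noindent
The map is defined by recursion in $\M$, uniformly in $f$, and its properties follow by induction in $\M$. If both models are arithmetical and $j$ is not onto, we call $f$ \emph{proper in $\M$}. In that case $\M_f$ is, via $j$, a proper end extension of $\M$. The next two lemmata give our two obstructions.

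\begin{lemma}[Agreement on $A_1$]\label{agreement}
If $f:V\to U$ and $g:U\to V$ witness a sentential equivalence, then $\M$ and $\M_f$ satisfy the same $A_1$-sentences for each $\M\vDash U$, and likewise for $g$. Hence $U$ and $V$ prove the same $A_1$-sentences.
\end{lemma}
\begin{proof}
True $\Sigma^0_1$-sentences pass from $\M$ to $\M_f$, and from $\M_f$ to $(\M_f)_g\equiv\M$.
\end{proof}

\begin{lemma}[Local Form of the Feferman--Scott Theorem]\label{feferman}
For every translation $f$ of the language of arithmetic into itself, there is a formula $\kappa(x)$ with the following property. If $\M\vDash\PA$, $\M_f\equiv\M$, and $f$ is proper in $\M$, then $\kappa$ is satisfied in $\M$, but not by any standard number.
\end{lemma}
\begin{proof}
Let $C(y,x)$ say that $x$ is an element of $\M_f$ which codes there a finite set containing $j(y)$. By the diagonal lemma, there is a single $m$ such that for every standard $a$ there is a $B_m$-sentence $\lambda_a$ with $\PA\vdash\lambda_a\leftrightarrow\neg C(\gn{\lambda_a},\underline a)$. Let $\kappa(x)$ be
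\[
\forall y\,\bigl(C(y,x)\leftrightarrow f(\Tr_m)(j(y))\bigr).
\]
Choose $b$ in $\M_f$ above the range of $j$. The code in $\M_f$ of $\{z<b:\Tr_m(z)\}$ satisfies $\kappa$ in $\M$. If a standard $a$ satisfied $\kappa$, we would have $\M\vDash\neg\lambda_a$ iff $\M_f\vDash\Tr_m(\gn{\lambda_a})$ iff $\M_f\vDash\lambda_a$, contradicting $\M_f\equiv\M$.
\end{proof}

\noindent
Our examples will come from two familiar kinds of partially conservative sentences \citep[cf.][]{Lindstrom1997}.

\begin{lemma}[Conservative Sentences]\label{conservative}
Let $U$ be an r.e.\ arithmetical theory and $m\geq1$.
\begin{enumerate}
\item[(i)] There is $\rho\in A_{m+1}$ such that $U$, $U+\rho$, and $U+\neg\rho$ prove the same $A_m$-sentences.
\item[(ii)] There is $\delta$ such that $U+\delta$ is $\omega$-inconsistent and proves the same $A_m$-sentences as $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $w$ \emph{certifies} $\varphi$ if it codes a sentence $\beta\in A_m$ with $\Tr_m(\beta)$ together with a $U$-proof of $\beta\to\varphi$.

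For (i), let $\rho$ say that some number certifies $\neg\rho$ and no smaller number certifies $\rho$. Let $x$ be the $A_m$-theory of a model of $U$. If $U+x$ decided $\rho$, some standard number would be, provably in $U+x$, the least certificate of either $\rho$ or $\neg\rho$. In both cases $U+x$ would prove $\rho$ and $\neg\rho$. So $U+x$ does not decide $\rho$, which gives the claim.

For (ii), let $\delta$ say that some number certifies $\neg\delta$. If $U\vdash\beta\to\neg\delta$, then $U+\delta\vdash\neg\Tr_m(\gn\beta)$. So $U+\delta$ proves of each standard number that it does not certify $\neg\delta$. Moreover, in this situation $U\vdash\beta\to\delta$, and hence $U\vdash\neg\beta$.
\end{proof}

\noindent
An interpretation raises quantifier complexity by at most a constant. If a matching of sentences is to be realized by interpretations, it must therefore do the same.

\begin{definition}[Graded Maps]
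A map $h$ from the sentences of one of our languages to the sentences of the same or the other language is \emph{graded} if it is computable and there is $k$ such that $h$ maps $B_n$-sentences to $B_{n+k}$-sentences for all $n$. A model $\M$ is \emph{suitable for $h$} if $h^{-1}(\Th(\M))$ is a completion of $\PA$ or $\ZF$ which contains all $\Sigma^0_1$-sentences true in $\M$.
\end{definition}

\begin{theorem}[Graded Pour-El--Kripke Theorem]\label{PK}
Let $m\geq1$, and let $U$ and $V$ be r.e.\ theories which prove the same $A_m$-sentences. There are a bijection $F$ from the completions of $U$ to the completions of $V$ and graded maps $h,h'$ such that, for every completion $T$ of $U$,
\[
T=h^{-1}(F(T)),\qquad F(T)=h'^{-1}(T),\qquad T\cap A_m=F(T)\cap A_m.
\]
\end{theorem}
\begin{proof}
In either language, put $K_m:=A_m$, and let $K_n$ be the set of $B_n$-sentences for $n>m$. Let $X_n$ and $Y_n$ be the sets of restrictions to $K_n$ of the completions of $U$ and of $V$, respectively. We construct bijections $F_n:X_n\to Y_n$ commuting with restriction, and uniformly computable maps $h_n,h_n'$ between the $K_n$-sentences of the two languages, such that for $x\in X_n$,
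\[
\beta\in x\Leftrightarrow h_n(\beta)\in F_n(x)\qquad\text{and}\qquad\beta\in F_n(x)\Leftrightarrow h'_n(\beta)\in x.
\]
By compactness $X_m=Y_m$, so we can start with identity maps.

\medskip\noindent
Suppose that level $n$ has been constructed. For a sequence $\bar\varphi$ of $r$ sentences and $\varepsilon\in\{0,1\}^r$, let $\bar\varphi^\varepsilon$ be the conjunction of the $\varphi_i$ with $\varepsilon_i=1$ and the $\neg\varphi_i$ with $\varepsilon_i=0$. Call sequences $\bar\varphi,\bar\psi$ of $K_{n+1}$-sentences of equal length \emph{matched} if, for all $x\in X_n$ and all $\varepsilon$,
\[
U+x+\bar\varphi^\varepsilon\text{ is consistent}\quad\Leftrightarrow\quad V+F_n(x)+\bar\psi^\varepsilon\text{ is consistent}.
\]
The empty sequences are matched. Given matched sequences and a further $\varphi\in K_{n+1}$, we compute $\psi\in K_{n+1}$ such that $\bar\varphi\varphi$ and $\bar\psi\psi$ are matched.

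\medskip\noindent
For each $\varepsilon$, the diagonal lemma gives a sentence $\rho_\varepsilon$ in the language of $V$ which says that there is a positive witness with no smaller negative witness. Here a \emph{positive witness} codes a sentence $\beta\in K_n$ of the appropriate language together with either
\begin{enumerate}
\item[(a)] a $U$-proof of $\beta\land\bar\varphi^\varepsilon\to\varphi$ and a computation of $h_n(\beta)$, where $\Tr_n(h_n(\beta))$ holds, or
\item[(b)] a $V$-proof of $\beta\land\bar\psi^\varepsilon\to\neg\rho_\varepsilon$, where $\Tr_n(\beta)$ holds.
\end{enumerate}
\emph{Negative witnesses} are defined in the same way, with conclusions $\neg\varphi$ in (a) and $\rho_\varepsilon$ in (b). Codes are tagged with their sign and kind. Being a witness is $\Delta_{n+1}$, so we may replace $\rho_\varepsilon$ by a provably equivalent $B_{n+1}$-sentence. Put $\psi:=\bigvee_\varepsilon(\bar\psi^\varepsilon\land\rho_\varepsilon)$.

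\medskip\noindent
Fix $x$ and $\varepsilon$, and put $U^*:=U+x+\bar\varphi^\varepsilon$ and $V^*:=V+F_n(x)+\bar\psi^\varepsilon$. We may assume that both are consistent. Note that $V^*\vdash\psi\leftrightarrow\rho_\varepsilon$, and that all models of $V^*$ agree on which standard numbers are witnesses. There is a standard positive witness of kind (a) iff $U^*\vdash\varphi$, and one of kind (b) iff $V^*\vdash\neg\rho_\varepsilon$. The analogous statements hold for negative witnesses. So if there is no standard witness, then $\varphi$ is independent of $U^*$ and $\psi$ is independent of $V^*$. If the least standard witness is positive, then $V^*\vdash\rho_\varepsilon$. By consistency this witness is of kind (a), and so $U^*\vdash\varphi$. If it is negative, we likewise get $V^*\vdash\neg\rho_\varepsilon$ and $U^*\vdash\neg\varphi$. Hence the extended sequences are matched.

\medskip\noindent
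The same step works with the roles of $U$ and $V$ exchanged. Alternating, we obtain computable enumerations $(\varphi_i)$ and $(\psi_i)$ of $K_{n+1}$ in the two languages whose initial segments are matched. For $x'\in X_{n+1}$, compactness gives a unique $y'\in Y_{n+1}$ with $\varphi_i\in x'\Leftrightarrow\psi_i\in y'$ for all $i$, and $y'$ extends $F_n(x'\cap K_n)$. Put $F_{n+1}(x'):=y'$. By symmetry, this is a bijection. Let $h_{n+1}$ and $h'_{n+1}$ send a sentence to the partner of its first occurrence.

Finally, put $F(T):=\bigcup_nF_n(T\cap K_n)$. Let $h(\varphi):=h_n(\varphi)$ for the least $n>m$ with $\varphi\in B_n$, and define $h'$ similarly. These maps are graded with $k=m+1$.
\end{proof}

\begin{definition}[Realization Property]
A theory $T$ has the \emph{realization property} if, for every graded map $h$ with values in the language of $T$, there is a translation $f$ such that $\Th(\M_f)=h^{-1}(\Th(\M))$ for every $\M\vDash T$ which is suitable for $h$.
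\end{definition}

\begin{corollary}[Criterion for Sentential Equivalence]\label{criterion}
If two r.e.\ theories have the realization property and prove the same $A_1$-sentences, then they are sententially equivalent.
\end{corollary}
\begin{proof}
Call them $U$ and $V$, and apply Theorem~\ref{PK} with $m=1$. All models of $U$ are suitable for $h'$, and all models of $V$ for $h$. The resulting translations act on completions as $F$ and $F^{-1}$.
\end{proof}

\section{Limit Interpretations}

This section contains the part of the proof of the realization property which is common to arithmetic and set theory. We fix a model $\M$ and one of our two languages $\LL$, which need not be the language of $\M$. The \emph{stages} of $\M$ are its numbers if $\M\vDash\PA$, and its ordinals if $\M\vDash\ZF$. In arguments inside $\M$, words such as ``sentence'', ``finite'', and ``consistent'' have their meaning in $\M$.

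\medskip\noindent
We need a supply of sets of sentences from which $\M$ can choose completions. If $\M\vDash\ZF$, we call every set of $\M$ \emph{coded}. If $\M\vDash\PA$, the coded sets are the members of the following family.

\begin{fact}[A Definable Scott Set]\label{scott}
A single parameter-free formula defines in each $\M\vDash\PA$ a family $(X_i)_{i\in M}$ of subsets of $M$ which, according to $\M$, is closed under joins and Turing reducibility and contains a path through each of its infinite binary trees.
\end{fact}

\noindent
Indeed, $\mathrm{ACA}_0$ proves that there is a countable coded $\omega$-model of $\mathrm{WKL}_0$ \citep[\S VIII.2]{Simpson2009}, and the definable subsets of $\M$ form a model of $\mathrm{ACA}_0$. By compactness, finitely many defining formulae suffice for all $\M$. We take the first one that works, with the least parameter that works.

In both cases, $\M$ believes that every coded consistent set of sentences in a computable language has a coded completion. In arithmetic we choose the completion with least index. In set theory we also need languages with constants from $L$, and we use Lindenbaum's construction along $<_L$. We call these completions \emph{canonical}. The Axiom of Choice is not used.

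\subsection{Approximations}

\begin{definition}[Approximation]\label{approx}
An \emph{approximation} in $\M$ consists of a definable relation $s\sqsubseteq_nt$, where $s,t$ are stages and $n$ is a number of $\M$, and a definable assignment of a coded consistent set $\Gamma^s$ of $\LL$-sentences to each stage $s$. Parameters are allowed. We require the following to hold in $\M$:
\begin{enumerate}
\item[(A1)] If $s\sqsubseteq_nt$, then $s\leq t$. If $s\sqsubseteq_{n+1}t$, then $s\sqsubseteq_nt$.
\item[(A2)] Let $r\leq s$ and $s\sqsubseteq_nt$. If $r\sqsubseteq_nt$, then $r\sqsubseteq_ns$. If $r\sqsubseteq_{n+1}t$, then $r\sqsubseteq_{n+1}s$.
\item[(A3)] If $s\sqsubseteq_nt$, then $\Gamma^s\cap\Gamma^t$ contains each $B_{n+1}$-sentence of $\LL$ or its negation.
\end{enumerate}
The approximation \emph{converges} to a complete $\LL$-theory $U$ if there are unbounded classes of stages $D_0\supseteq D_1\supseteq\cdots$, one for each standard $n$ and each definable in $\M$, such that $s\sqsubseteq_nt$ for all $s\leq t$ in $D_n$, and $U\cap B_{n+1}\subseteq\Gamma^s$ for all $s\in D_n$.
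\end{definition}

\noindent
One should think of $\Gamma^s$ as a guess at $U$, and of $s\sqsubseteq_nt$ as saying that stage $t$ is bound by the decisions about $B_n$-sentences made at stage $s$. The model need not be able to define the sequence of classes $D_n$, or the theory $U$.

\medskip\noindent
Fix an approximation. Inside $\M$, define sets of constants by recursion. The set $C_t$ consists of $C_{<t}:=\bigcup_{s<t}C_s$, a new constant $d_t$, and a new constant $e_{t,\varphi}$ for each formula $\varphi(v)$ of $\LL(C_{<t})$. In arithmetic these sets are uniformly computable, and in set theory they are constructible.

\begin{lemma}[Amalgamation]\label{amalgamation}
The following holds in $\M$. For $s<t$, let $p_s\supseteq\Gamma^s$ be a coded, complete, and consistent set of $\LL(C_s)$-sentences, and assume that $p_r\cap B_n\subseteq p_s$ whenever $r\sqsubseteq_ns$. Then
\[
\Theta_t:=\Gamma^t\cup\bigcup\{p_s\cap B_n:s<t\text{ and }s\sqsubseteq_nt\}
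\]
is coded and consistent.
\end{lemma}
\begin{proof}
By (A1), each $s<t$ contributes either nothing, or one set $p_s\cap B_n$, or all of $p_s$. So in arithmetic $\Theta_t$ is computable from finitely many coded sets, and hence coded.

\medskip\noindent
Consider a non-empty finite list of sentences $\chi_i\in p_{r_i}\cap B_{n_i}$ with $r_i<t$ and $r_i\sqsubseteq_{n_i}t$. Let $\ell:=\max_in_i$. For $n\leq\ell$, put $s_n:=\max\{r_i:n_i\geq n\}$, and let $\varphi_n$ be the conjunction of the $\chi_i$ with $n_i=n$. Then $s_0\geq\dots\geq s_\ell$ and $s_n\sqsubseteq_nt$. By the first part of (A2), $r_i\sqsubseteq_ns_n$ whenever $n_i=n$, so $\varphi_n\in p_{s_n}\cap B_n$. By the second part, $s_{n+1}\sqsubseteq_{n+1}s_n$. Hence $p_{s_{n+1}}$ and $p_{s_n}$ agree on the $B_{n+1}$-sentences of $\LL(C_{s_{n+1}})$.

\medskip\noindent
Define $\theta_n\in p_{s_n}\cap B_n$ by $\theta_0:=\varphi_0$ and $\theta_{n+1}:=\varphi_{n+1}\land\theta_n^\exists$. Here $\theta_n^\exists$ arises from $\theta_n$ by replacing the constants outside $\LL(C_{s_{n+1}})$ by fresh variables and quantifying these existentially. It is a $B_{n+1}$-sentence in $p_{s_n}$, and therefore in $p_{s_{n+1}}$, as required. In the same way, quantifying out all added constants in $\theta_\ell$ gives a $B_{\ell+1}$-sentence of $\LL$ which lies in $p_{s_\ell}$. By (A3), it lies in $\Gamma^t$. So $\Gamma^t+\theta_\ell$ is consistent.

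\medskip\noindent
We now descend. Suppose that $\Gamma^t+\varphi_\ell+\dots+\varphi_{n+2}+\theta_{n+1}$ is consistent. This set is in the language $\LL(C_{s_{n+1}})$, so it does not mention the constants removed in forming $\theta_n^\exists$. Restoring them, we see that $\Gamma^t+\varphi_\ell+\dots+\varphi_{n+1}+\theta_n$ is consistent. For $n=0$, this says that $\Gamma^t$ is consistent with all the $\chi_i$ together.
\end{proof}

\begin{lemma}[Limit Lemma]\label{limit}
If an approximation in $\M$ converges to a completion $U$ of $\PA$ or $\ZF$, then $\M_f\vDash U$ for some translation $f$. This translation depends only on the formulae defining $\sqsubseteq$, $\Gamma$, and $D_0$, and uses only their parameters. If $\M$ and $U$ are both arithmetical, then $f$ is proper in $\M$.
\end{lemma}
\begin{proof}
Inside $\M$, define $p_t$ by recursion on $t$. Start with $\Theta_t$ and add the Henkin axioms $\exists v\,\varphi(v)\to\varphi(e_{t,\varphi})$ for all $\varphi(v)$ in $\LL(C_{<t})$. If $\LL$ is the language of arithmetic, add also $d_t\neq\underline m$ for all numbers $m$, provided that the result is consistent. Let $p_t$ be the canonical completion in $\LL(C_t)$. By Lemma~\ref{amalgamation} and induction in $\M$, every $p_t$ is defined, and $p_s\cap B_n\subseteq p_t$ whenever $s\sqsubseteq_nt$.

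\medskip\noindent
We now argue externally. Let $\chi$ be a sentence of $\M$, possibly with added constants, which is in $B_n$ for a standard $n$. Call $\chi$ \emph{accepted} if $\chi\in p_s$ for some $s\in D_n$. It then lies in $p_t$ for all later $t\in D_n$. As the classes $D_n$ are nested and unbounded, the definition does not depend on $n$, and any standard finite number of accepted sentences lie in a single $p_t$. Moreover, exactly one of $\chi$ and $\neg\chi$ is accepted.

For atomic sentences, acceptance is definable from $D_0$. Let $\M_f$ be the term model: its elements are the closed terms of $\M$ modulo accepted equations, and its relations are given by the accepted atomic sentences. We represent each class by its least member, in the sense of $<$ or $<_L$.

\medskip\noindent
We claim that for every standard formula $\varphi(\bar v)$ and all closed terms $\bar a$ of $\M$,
\[
\M_f\vDash\varphi(\bar a)\quad\Leftrightarrow\quad\varphi(\bar a)\text{ is accepted}.
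\]
The proof is by induction on $\varphi$, and the atomic and Boolean cases are immediate. If some $\varphi(b,\bar a)$ is accepted, then so is $\exists v\,\varphi(v,\bar a)$. Conversely, suppose that $\exists v\,\varphi(v,\bar a)\in p_s\cap B_n$ with $s\in D_n$, and take $t>s$ in $D_n$. Then $p_t$ contains $\varphi(e,\bar a)$ for the Henkin constant $e=e_{t,\varphi(v,\bar a)}$, so this instance is accepted. This proves the claim. Every sentence of $U$ is accepted by convergence, and so $\M_f\vDash U$.

\medskip\noindent
Finally, let $\M$ and $U$ be arithmetical, and take $t\in D_0$. Then $\Gamma^t$ contains $B_1$-sentences saying that $S$ is injective and omits $0$. Any finitely many of the inequalities $d_t\neq\underline m$ are therefore satisfied by a larger numeral. So all these inequalities were added to $p_t$, and they are accepted. The numeral map sends $m$ to the class of $\underline m$, and hence it misses the class of $d_t$.
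\end{proof}

\subsection{Choosing the Guesses}

By (A3), the guesses must decide non-standard $B_{n+1}$-sentences too. These decisions must be made using only a bounded part of $U$, and yet must not conflict with any sentence of $U$, however complex. The sentences $\Diamond_{n+1}\psi$ make this possible, because their complexity does not depend on $\psi$.

\medskip\noindent
Work inside $\M$. Let $\Gamma$ be a coded consistent set of $B_n$-sentences of $\LL$, and let $S$ be a set of $\LL$-sentences, which is required to be finite if $\M$ is arithmetical. A \emph{candidate} is a coded consistent set $\Delta\supseteq\Gamma$ of $B_{n+1}$-sentences containing each $B_{n+1}$-sentence or its negation. It is \emph{$d$-good} if $\Delta+\psi$ is consistent for each $\psi\in S$ with code below $d$. Candidates exist, and they are all $0$-good.

If there is a largest $d$ for which a $d$-good candidate exists, let $\Gamma[n,S]$ be the first such candidate. Otherwise, some candidate is $d$-good for all $d$, and we let $\Gamma[n,S]$ be the first of these. In arithmetic, such a candidate exists because $S$ is finite, and ``first'' refers to indices. In set theory, the $d$-good candidates form a decreasing sequence of closed subsets of $2^\omega$, and ``first'' refers to the lexicographic order.

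\begin{lemma}[Correct Guesses]\label{guesses}
Let $U$ be a completion of $\PA$ or $\ZF$ which contains all $\Sigma^0_1$-sentences true in $\M$, and let $n$ be standard. For $i\leq n$, let $S_i$ be a set as above whose standard members are exactly the $\psi$ with $\Diamond_{i+1}\psi\in U$. Put $\Gamma_0:=\emptyset$ and $\Gamma_{i+1}:=\Gamma_i[i,S_i]$. Then $U\cap B_{n+1}\subseteq\Gamma_{n+1}$.
\end{lemma}
\begin{proof}
We show by induction on $i\leq n+1$ that $\M\vDash\Con(\Gamma_i+\psi)$ for every $\psi\in U$. This suffices, since $\Gamma_{n+1}$ decides all $B_{n+1}$-sentences. For $i=0$, we have $\Con(\psi)\in U$ by Fact~\ref{truth}(ii). So the $\Sigma^0_1$-sentence $\neg\Con(\psi)$ is false in $\M$.

\medskip\noindent
Assume the claim for $i\leq n$. Let $d$ be standard, and let $\psi_1,\dots,\psi_r$ be the members of $S_i$ with codes below $d$. Choose $\tau_l$ for $\Diamond_{i+1}\psi_l$ by Fact~\ref{truth}(iii). Then
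\[
\chi:=\bigwedge_{l=1}^r(\tau_l\land\Diamond_{i+1}\psi_l)
\]
belongs to $U$, so in $\M$ the set $\Gamma_i+\chi$ has a coded completion. Its $B_{i+1}$-part $\Delta$ is a candidate. In $\M$, each finite conjunction of members of $\Delta$ is a $B_{i+1}$-sentence consistent with $\chi$, and hence with each $\psi_l$. Thus $\Delta$ is $d$-good.

It follows that $\Gamma_{i+1}$ is $d$-good for every standard $d$. If $\psi\in U$, then $\Diamond_{i+1}\psi\in U$ by Fact~\ref{truth}(ii). So $\psi\in S_i$, and $\M\vDash\Con(\Gamma_{i+1}+\psi)$.
\end{proof}

\section{Arithmetic}

In this section, we build approximations in non-standard models of $\PA$ and draw the consequences for arithmetical theories.

\subsection{True Stages}

We use a version of the true stages of \citet{Montalban2014}, close to the one in \citet{DGHT2024}. We include the proofs in order to show which statements $\PA$ proves for all levels at once.

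\medskip\noindent
For a finite or infinite binary sequence $\alpha$, let $\alpha^+$ consist of all odd numbers and of all $2e$ such that machine $e$ with oracle $\alpha$ halts on input $e$ in fewer than $|\alpha|$ steps, querying only numbers below $|\alpha|$. Put $Z_0:=\emptyset$ and $Z_{m+1}:=Z_m^+$ for standard $m$, identifying sets with their characteristic sequences. Thus $Z_m$ is a padded $m$-th Turing jump. Post's theorem is provable in $\PA$ at each level, so for $m\geq1$ and each $\Sigma_m$-sentence $\theta$ there is a number $e$ with $\PA\vdash\theta\leftrightarrow\underline e\in Z_m$. Such an $e$ can be found by searching through proofs.

\medskip\noindent
We define relations $\leq_m$, with strict parts $<_m$, finite binary strings $\alpha_m(s)$, and numbers $q_m(s)$. Let $\leq_0$ be $\leq$, and let $\alpha_0(s)$ be the string of $s$ zeros. Given level $m$, put
\begin{align*}
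q_m(s)&:=\min\bigl(\alpha_m(s)^+\setminus\{q_m(r):r<_ms\}\bigr),\\
s\leq_{m+1}t\;&:\Leftrightarrow\;s\leq_mt\text{ and }q_m(s)\leq q_m(r)\text{ whenever }s\leq_mr\leq_mt.
\end{align*}
Let $\alpha_{m+1}(s)$ be the characteristic string of $\{q_m(r):r<_ms\}$ on the numbers below $q_m(s)$. These definitions are primitive recursive in $m,s,t$, so they make sense for non-standard $m$.

\begin{lemma}[Order Properties]\label{orders}
$\PA$ proves that for all $m$:
\begin{enumerate}
\item[(i)] $\leq_m$ is a partial order contained in $\leq$, and it contains $\leq_{m+1}$.
\item[(ii)] If $r\leq s\leq_mt$ and $r\leq_mt$, then $r\leq_ms$.
\item[(iii)] If $r\leq s\leq_mt$ and $r\leq_{m+1}t$, then $r\leq_{m+1}s$.
\item[(iv)] If $s\leq_mt$, then $\alpha_m(s)$ is an initial segment of $\alpha_m(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i), (ii), and (iv) are clear for $m=0$. Assume them for $m$. In the situation of (iii), we have $r\leq_ms$ by (ii). If $r\leq_mu\leq_ms$, then $u\leq_mt$, and so $q_m(r)\leq q_m(u)$. This gives (iii) for $m$, and hence (ii) for $m+1$.

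For transitivity, let $r\leq_{m+1}s\leq_{m+1}t$ and $r\leq_mu\leq_mt$. By (ii), either $u\leq_ms$, and then $q_m(r)\leq q_m(u)$, or $s\leq_mu$, and then $q_m(r)\leq q_m(s)\leq q_m(u)$. The rest of (i) is immediate. For (iv), let $s\leq_{m+1}t$. Then $q_m(s)\leq q_m(t)$. The stages $r<_mt$ are those with $r<_ms$ and those with $s\leq_mr<_mt$, and the latter contribute no values below $q_m(s)$.
\end{proof}

\noindent
For standard $m$, define the class $E_m$ of \emph{$m$-true stages}. Every number is in $E_0$, and
\[
E_{m+1}:=\{s\in E_m:q_m(s)\leq q_m(r)\text{ for all }r\in E_m\text{ with }r\geq s\}.
\]

\begin{lemma}[Correctness at True Stages]\label{true_stages}
For each standard $m$, $\PA$ proves the following. The class $E_m$ is unbounded. For $t\in E_m$, we have $s\leq_mt$ iff $s\leq t$ and $s\in E_m$. The strings $\alpha_m(s)$ for $s\in E_m$ are initial segments of $Z_m$, and their lengths tend to infinity.
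\end{lemma}
\begin{proof}
The case $m=0$ is clear. Assume the claim for $m$. Then $q_m$ is injective on $E_m$, with values in $Z_{m+1}$. If some $e\in Z_{m+1}$ were not a value, we would have $q_m(s)<e$ for all sufficiently large $s\in E_m$, contradicting injectivity. So $q_m$ maps $E_m$ onto $Z_{m+1}$.

Given $b$, the stage $s\geq b$ in $E_m$ with least $q_m(s)$ lies in $E_{m+1}$. Hence $E_{m+1}$ is unbounded. Let $t\in E_{m+1}$ and $s\leq t$. If $s\in E_{m+1}$, then $s\leq_{m+1}t$ by the definitions. If $s\leq_{m+1}t$, then $s\in E_m$ and $q_m(s)\leq q_m(r)$ for all $r\in E_m$ between $s$ and $t$. For $r\geq t$ in $E_m$ we have $q_m(s)\leq q_m(t)\leq q_m(r)$. So $s\in E_{m+1}$.

Finally, if $s\in E_{m+1}$, then each element of $Z_{m+1}$ below $q_m(s)$ is $q_m(r)$ for some $r<s$ in $E_m$. So $\alpha_{m+1}(s)$ is the initial segment of $Z_{m+1}$ of length $q_m(s)$. These lengths tend to infinity by injectivity.
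\end{proof}

\subsection{Peano Arithmetic}

A non-standard number $c$ lets us store all the information needed at level $n$ in a string of length $c$, which the true stages eventually know in full.

\begin{theorem}[Realization in Arithmetic]\label{real_PA}
For every graded map $h$ with arithmetical values, there is a translation $f(z)$ with one parameter such that
\[
\Th(\M_{f(c)})=h^{-1}(\Th(\M))
\]
whenever $\M\vDash\PA$ is suitable for $h$ and $c\in M$ is non-standard. If this theory is arithmetical, then $f(c)$ is proper in $\M$. In particular, every $\omega$-inconsistent arithmetical theory has the realization property.
\end{theorem}
\begin{proof}
Let $h$ be graded with constant $k$, and put $K:=k+3$. The sentence $h(\Diamond_{n+1}\psi)$ is in $B_{n+k+2}$, and hence equivalent to a $\Sigma_{n+K}$-sentence. So we can fix a program computing a total function $e(n,\psi)$ such that
\[
\PA\vdash h(\Diamond_{n+1}\psi)\leftrightarrow\underline{e(n,\psi)}\in Z_{n+K}.
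\]
Let $\M$ and $c$ be as in the statement, and put $U:=h^{-1}(\Th(\M))$.

\medskip\noindent
Work inside $\M$. Let $\ell(s)$ be the largest $\ell\leq c$ such that $|\alpha_{n+K}(s)|\geq c$ for all $n<\ell$. For $n<\ell(s)$, let $S^s_n$ be the set of sentences $\psi<c$ such that the program for $e(n,\psi)$ halts within $c$ steps, with an output below $c$ at which $\alpha_{n+K}(s)$ has value $1$. Put
\[
\Gamma^s_0:=\emptyset,\qquad\Gamma^s_{n+1}:=\Gamma^s_n[n,S^s_n]\quad(n<\ell(s)),\qquad\Gamma^s:=\Gamma^s_{\ell(s)},
\]
and let $s\sqsubseteq_nt$ iff $s\leq_{n+K}t$ and $n<\ell(s)$.

Conditions (A1) and (A2) follow from Lemma~\ref{orders}(i)--(iii). If $s\sqsubseteq_nt$, then for each $i\leq n$ the string $\alpha_{i+K}(t)$ extends $\alpha_{i+K}(s)$, which has length at least $c$. Hence $n<\ell(t)$ and $S_i^s=S_i^t$ for $i\leq n$. So $\Gamma^s_{n+1}=\Gamma^t_{n+1}$, which gives (A3).

\medskip\noindent
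For standard $n$, let $D_n:=\{s\in E_{n+K}:n<\ell(s)\}$. These classes are nested. By Lemma~\ref{true_stages}, $D_n$ contains all sufficiently large members of $E_{n+K}$, and $s\sqsubseteq_nt$ for $s\leq t$ in $D_n$. Let $s\in D_n$ and $i\leq n$, and let $\psi$ be standard. Since $c$ is non-standard,
\[
\psi\in S_i^s\quad\Leftrightarrow\quad\M\vDash e(i,\psi)\in Z_{i+K}\quad\Leftrightarrow\quad\Diamond_{i+1}\psi\in U.
\]
By Lemma~\ref{guesses}, $U\cap B_{n+1}\subseteq\Gamma^s$. So the approximation converges to $U$. Its definition and that of $D_0$ are independent of $\M$ and use only the parameter $c$, and Lemma~\ref{limit} provides $f(z)$.

For the last assertion, let $\kappa$ witness $\omega$-inconsistency. The least number satisfying $\kappa$ is non-standard in every model of the theory, and we substitute its definition for $z$.
\end{proof}

\begin{theorem}[Classification of Arithmetical Theories]\label{class_PA}
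Two r.e.\ arithmetical theories $U$ and $V$ are sententially equivalent iff there is a sentence $\sigma$ such that:
\begin{enumerate}
\item[(i)] $U+\neg\sigma=V+\neg\sigma$;
\item[(ii)] $U+\sigma$ and $V+\sigma$ prove the same $A_1$-sentences;
\item[(iii)] $U+\sigma$ and $V+\sigma$ are $\omega$-inconsistent.
\end{enumerate}
\end{theorem}
\begin{proof}
Given such a $\sigma$, the theories $U+\sigma$ and $V+\sigma$ are sententially equivalent by Theorem~\ref{real_PA} and Corollary~\ref{criterion}. Use the witnessing translations where $\sigma$ holds, and the identity where it fails. By (i), this is a sentential equivalence of $U$ and $V$.

\medskip\noindent
Conversely, let $f:V\to U$ and $g:U\to V$ witness a sentential equivalence. Let the sentences $\sigma_f$ and $\sigma_g$ express that $f$ and $g$, respectively, are proper, and put $\sigma:=\sigma_f\lor\sigma_g$. If $\M\vDash U+\neg\sigma$, then $\M\cong\M_f\vDash V$. With the symmetric statement, this gives (i).

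Now let $\M\vDash U+\sigma$. Then $\M_f\vDash\sigma$, since otherwise $\M_f\cong(\M_f)_g\equiv\M$ would give $\M\vDash\neg\sigma$. Thus Lemma~\ref{agreement} and symmetry yield (ii). The numeral map from $\M$ to $(\M_f)_g$ is the composite of two injective numeral maps. If it were onto, both would be isomorphisms. Then $\M\cong\M_f$ would satisfy both $\neg\sigma_f$ and $\neg\sigma_g$, a contradiction. So the composite translation is proper in every model of $U+\sigma$, and $U+\sigma$ is $\omega$-inconsistent by Lemma~\ref{feferman}. The same argument applies to $V+\sigma$.
\end{proof}

\begin{corollary}[Failure of Sentential Tightness]
$\PA$ is sententially equivalent to a proper extension of itself by a single true sentence. Moreover, $\PA$ has two consistent finite extensions which are sententially equivalent and contradict each other.
\end{corollary}
\begin{proof}
Let $\sigma$ be the $\Sigma^0_1$-sentence saying that $\PA$ is inconsistent, and take $\rho$ from Lemma~\ref{conservative}(i) for $\PA$ and $m=1$. The theories $\PA+\sigma$, $\PA+\sigma+\rho$, and $\PA+\sigma+\neg\rho$ prove the same $A_1$-sentences. So they are all consistent, and they are $\omega$-inconsistent. Theorem~\ref{class_PA} applies to the last two, and also to $\PA$ and $\PA+(\sigma\to\rho)$.
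\end{proof}

\subsection{True Arithmetic}

Every model is suitable for the identity map on sentences. This case of Theorem~\ref{real_PA} shows exactly how far the Feferman--Scott theorem reaches.

\begin{theorem}[Elementarily Equivalent End Extensions]\label{end_extensions}
Let $\M\vDash\PA$. There is a parameter-free translation $f$ which is proper in $\M$ and satisfies $\M_f\equiv\M$ iff $\M\nvDash\Th(\NN)$. There is such a translation with parameters iff $\M$ is non-standard.
\end{theorem}
\begin{proof}
If $\M$ is non-standard, apply Theorem~\ref{real_PA} to the identity map and any non-standard $c$. If $\M\nvDash\Th(\NN)$, the Tarski--Vaught test gives a parameter-free formula which is satisfied in $\M$, but not by a standard number. Its least witness is a definable choice of $c$. If $\M\vDash\Th(\NN)$, there is no such formula, so Lemma~\ref{feferman} excludes a parameter-free $f$. In $\NN$ itself, all parameters are definable.
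\end{proof}

\begin{theorem}[Characterization of True Arithmetic]\label{only_TA}
$\Th(\NN)$ is the only consistent rigid arithmetical theory.
\end{theorem}
\begin{proof}
That $\Th(\NN)$ is rigid is shown in \citet{EnglerZayton2026}. Let $T\neq\Th(\NN)$ be a consistent arithmetical theory, not necessarily r.e.\ or complete. We first find $\sigma$ such that $T+\sigma$ is consistent and $\omega$-inconsistent.

Suppose that there is none. Choose a false sentence $\sigma_0$ consistent with $T$, and list all formulae $\varphi_i(x)$. If $T+\sigma_i+\exists x\,\varphi_i$ is inconsistent, put $\sigma_{i+1}:=\sigma_i$. Otherwise this theory is not $\omega$-inconsistent, so there is $n$ such that $\sigma_{i+1}:=\sigma_i\land\varphi_i(\underline n)$ is consistent with $T$. By the Tarski--Vaught test, any model of $T+\{\sigma_i:i\in\omega\}$ is an elementary extension of $\NN$. This contradicts the falsity of $\sigma_0$.

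\medskip\noindent
Theorem~\ref{real_PA} now gives a parameter-free translation which is proper in each $\M\vDash T+\sigma$ and preserves its theory. Let $f$ agree with it where $\sigma$ holds, and with the identity elsewhere. Then $f$ is a self-interpretation of $T$. A definable isomorphism $\M\to\M_f$ would be the numeral map by Fact~\ref{numeral}, so there is none when $\M\vDash T+\sigma$.
\end{proof}

\section{Set Theory}

In set theory, the obstruction of Lemma~\ref{feferman} disappears, and only that of Lemma~\ref{agreement} remains.

\begin{theorem}[Classification of Set Theories]\label{class_ZF}
Two r.e.\ set theories are sententially equivalent iff they prove the same Boolean combinations of $\Sigma^0_1$-sentences.
\end{theorem}

\noindent
By Lemma~\ref{agreement} and Corollary~\ref{criterion}, this follows from the next theorem. The levels of the cumulative hierarchy will supply the guesses, and the reflection theorem will supply the true stages. No parameter is needed, because a single level decides infinitely many sentences at once.

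\subsubsection*{Reflecting Stages}

\begin{theorem}[Realization in Set Theory]\label{real_ZF}
Every set theory has the realization property.
\end{theorem}
\begin{proof}
Let $h$ be graded with constant $k$, put $K:=k+2$, and fix a program computing the $B_{n+K}$-sentence $h(\Diamond_{n+1}\psi)$ from $n$ and $\psi$. Let $\M\vDash\ZF$ be suitable for $h$, and put $U:=h^{-1}(\Th(\M))$.

\medskip\noindent
Work inside $\M$. Write $W_s:=\langle V_{\omega+s},\in\rangle$. Let $s\sqsubseteq_nt$ iff $s\leq t$ and $W_s$ and $W_t$ agree on all $B_{n+K}$-formulae with parameters from $W_s$. Let $S_n^s$ be the set of $\psi$ such that the program for $h(\Diamond_{n+1}\psi)$ halts with a $B_{n+K}$-sentence true in $W_s$. Put
\[
\Gamma_0^s:=\emptyset,\qquad\Gamma^s_{n+1}:=\Gamma^s_n[n,S^s_n],\qquad\Gamma^s:=\bigcup_{n\in\omega}\Gamma^s_n.
\]
Condition (A1) and the first part of (A2) are immediate. For the second part, let $r\leq s\sqsubseteq_nt$ and $r\sqsubseteq_{n+1}t$. By the first part, $r\sqsubseteq_ns$. So the truth of a formula $\exists\bar y\,\varphi$, with $\varphi\in B_{n+K}$ and parameters from $W_r$, passes from $W_r$ to $W_s$, from $W_s$ to $W_t$, and from $W_t$ back to $W_r$. Hence $r\sqsubseteq_{n+1}s$. If $s\sqsubseteq_nt$, then $S_i^s=S_i^t$ for $i\leq n$. So $\Gamma^s_{n+1}=\Gamma^t_{n+1}$, which gives (A3).

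\medskip\noindent
For standard $n$, let $D_n$ be the class of $s$ such that $W_s$ agrees with the universe on all $B_{n+K}$-formulae of $\M$ with parameters from $W_s$. This is expressed using the satisfaction predicate for $B_{n+K}$. The classes $D_n$ are nested, they are unbounded by the reflection theorem, and $s\sqsubseteq_nt$ for $s\leq t$ in $D_n$. For $s\in D_n$, $i\leq n$, and standard $\psi$, we have
\[
\psi\in S_i^s\quad\Leftrightarrow\quad\M\vDash h(\Diamond_{i+1}\psi)\quad\Leftrightarrow\quad\Diamond_{i+1}\psi\in U.
\]
By Lemma~\ref{guesses}, the approximation converges to $U$. The definitions are parameter-free and independent of $\M$, so Lemma~\ref{limit} gives the required translation.
\end{proof}

\begin{corollary}
The theories $\ZF$, $\ZFC$, $\ZF+V=L$, $\ZFC+\CH$, $\ZFC+\neg\CH$, and $\ZF+\neg\AC$ are pairwise sententially equivalent.
\end{corollary}
\begin{proof}
They have the same arithmetical consequences, since passing to $L$, to a forcing extension, or to a symmetric extension leaves the natural numbers unchanged.
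\end{proof}

\subsubsection*{Set Theory and Arithmetic Compared}

Theorem~\ref{PK} and the realization theorems allow the two languages to differ, so they also settle the remaining case.

\begin{theorem}[The Mixed Case]\label{class_mixed}
An r.e.\ arithmetical theory $U$ and an r.e.\ set theory $V$ are sententially equivalent iff they prove the same $A_1$-sentences and $U$ is $\omega$-inconsistent.
\end{theorem}
\begin{proof}
The conditions suffice by Theorems~\ref{real_PA} and~\ref{real_ZF} and Corollary~\ref{criterion}. Conversely, let $f:V\to U$ and $g:U\to V$ witness a sentential equivalence. The first condition holds by Lemma~\ref{agreement}. Let $\M\vDash U$. If the numeral map from $\M$ to $(\M_f)_g$ were onto, then the numeral map from $\M$ to the natural numbers of $\M_f$ would be an isomorphism. But $\M_f$ defines arithmetical truth without parameters, so $\M$ would define its own truth, contradicting Tarski's theorem. Hence the composite translation is proper in every model of $U$, and $U$ is $\omega$-inconsistent by Lemma~\ref{feferman}.
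\end{proof}

\begin{corollary}
Every r.e.\ set theory is sententially equivalent to an r.e.\ arithmetical theory.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{conservative}(ii) to the set of its arithmetical consequences, and then Theorem~\ref{class_mixed}.
\end{proof}

\subsubsection*{Complete Theories}

For complete theories, sentential equivalence is the same as mutual interpretability. Completions of $\PA$ and $\ZF$ are never r.e., but the realization theorems did not use that assumption.

\begin{theorem}[Interpretability between Completions]\label{complete}
Let $T$ and $U$ each be a completion of $\PA$ or $\ZF$, with $T\neq\Th(\NN)$. Then $U$ is interpretable in $T$ iff $U$ contains all $\Sigma^0_1$-sentences of $T$ and $U=h^{-1}(T)$ for some graded map $h$.
\end{theorem}
\begin{proof}
The conditions say that the models of $T$ are suitable for $h$. They suffice by Theorem~\ref{real_ZF}, or by Theorem~\ref{real_PA} with a definable non-standard $c$ as in the proof of Theorem~\ref{end_extensions}.

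Conversely, let $f:U\to T$. The first condition follows from Fact~\ref{numeral}. Over the base theory of $U$, each bounded formula is effectively equivalent to an existentially quantified conjunction of instances of finitely many fixed formulae. These are the satisfaction predicate for bounded formulae and the formulae used to build numerals and finite sequences. Rewrite all bounded parts of a $B_n$-sentence $\varphi$ in this way, and then apply $f$. The result is effectively logically equivalent to a $B_{n+k}$-sentence $h(\varphi)$, where $k$ depends only on $f$. As both theories are complete, $U=h^{-1}(T)$.
\end{proof}

\begin{corollary}
Every completion of $\PA$ or $\ZF$ other than $\Th(\NN)$ is mutually interpretable with infinitely many completions of the same base theory. The theory $\Th(\NN)$ is mutually interpretable with no other completion of $\PA$.
\end{corollary}
\begin{proof}
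Let $T\neq\Th(\NN)$ be a completion. For $m\geq1$, apply Lemma~\ref{conservative}(i) to the arithmetical consequences of its base theory, obtaining $\rho\in A_{m+1}$. Apply Theorem~\ref{PK} to the extensions of the base theory by $\rho$ and by $\neg\rho$. This pairs $T$ with a completion $T_m$ which agrees with $T$ on $A_m$ but not on $A_{m+1}$, and each of the two is a graded preimage of the other. The $T_m$ are distinct, so at most one of them is $\Th(\NN)$. All the others are mutually interpretable with $T$ by Theorem~\ref{complete}.

For the second claim, suppose that $\NN_f\vDash\PA$ and $(\NN_f)_g\equiv\NN$. By Lemma~\ref{feferman}, the composite numeral map is onto. Hence $\NN_f\cong\NN$.
\end{proof}

\noindent
Our approximations use either an enumeration of the universe by the natural numbers or a reflecting hierarchy. We do not know what happens for theories that provide neither.

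\medskip\noindent
\textbf{Open Question.} Does the criterion of Theorem~\ref{class_ZF} hold for the r.e.\ extensions of second-order arithmetic, or of Zermelo set theory?

\section{Conclusion}

For r.e.\ extensions of $\ZF$, three notions of sameness can now be described in terms of provability alone. By the Orey--H\'ajek characterization \citep[see][]{Lindstrom1997}, two such theories are mutually interpretable iff they prove the same $\Pi^0_1$-sentences. By Theorem~\ref{class_ZF}, they are sententially equivalent iff they prove the same Boolean combinations of such sentences. By Enayat's theorem, they are bi-interpretable iff they are equal. Thus interpretations which translate every sentence back and forth without loss need not respect the Axiom of Choice, the Continuum Hypothesis, or the difference between numbers and sets.

\medskip\noindent
In arithmetic, the only further constraint comes from the standard model. The argument that makes True Arithmetic rigid forces a sentential equivalence to be trivial outside an $\omega$-inconsistent part of the theory. On that part, arithmetical theories behave just as set theories do.

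\end{document}
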